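\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\IZ}{\mathsf{IZ}}
\newcommand{\IZF}{\mathsf{IZF}}
\newcommand{\IZFR}{\mathsf{IZF}_{\mathsf{R}}}
\newcommand{\ST}{\mathsf{S}}
\newcommand{\SR}{\mathsf{SR}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\AFA}{\mathsf{AFA}}
\newcommand{\BW}{\mathsf{BW}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\cd}[1]{\mathbf{#1}}
\newcommand{\mem}{\mathrel{\varepsilon}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\dom}{\operatorname{dom}}
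\newcommand{\mkset}{\mathsf{set}}

\title{The Strength of Replacement up to Isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With intuitionistic logic, the axiom of Replacement is weaker than the axiom of Collection, and the standard interpretation of classical set theory depends on the latter.
Univalent foundations provides Replacement.
It also provides the principle by which structure is lifted to a Rezk completion: an object that is unique up to unique isomorphism can be built from representatives that merely exist.

We show that this principle does not yield Collection, but that it can take the place of Collection in interpreting $\ZF$.
First, intuitionistic structural set theory with Separation and Replacement is equiconsistent with $\ZF$ and has the same $\Pi^0_2$ theorems.
This settles the structural form of a problem of Friedman and \v{S}\v{c}edrov.
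For their own theory $\IZFR$, we obtain equiconsistency only after adding the Bourbaki--Witt fixed point theorem or replacing $\in$-induction by anti-foundation.
Second, the cumulative hierarchy of homotopy type theory need not satisfy Collection, even under propositional resizing.
This settles the impredicative case of a question from the HoTT book.
\end{abstract}

\section{Introduction}

Univalent foundations \cite{hottbook} contains two kinds of set theory.
The types whose identity types are propositions form a structural set theory, and the cumulative hierarchy $V$ is a material one.
Both are intuitionistic, so axioms that are equivalent in $\ZF$ have to be told apart.

The main example concerns a statement $\forall x \in a\, \exists y\, \varphi(x,y)$.
\emph{Collection} says that some set contains a witness for every $x$.
\emph{Replacement} says so only when the witnesses are unique.
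The gap between the two leads to the following questions.
\begin{enumerate}
\item[(Q1)] Does $V$ satisfy Collection? This is posed as an open question in \cite[Exercise~10.12]{hottbook}. Under propositional resizing, it is the only axiom of the intuitionistic set theory $\IZF$ that is missing.
\item[(Q2)] Does intuitionistic set theory with Replacement, but without Collection, have the strength of $\ZF$? For the material theory $\IZFR$, Friedman and \v{S}\v{c}edrov conjectured that it does not \cite{FS85}.
\end{enumerate}

Between unique and arbitrary witnesses lie those that are unique up to unique isomorphism.
Wullaert and van der Weide \cite{WW26} use such witnesses to lift the structure of a topos to its Rezk completion \cite{AKS15}.
They construct a product, say, from preimages that merely exist.
This is legitimate because in a univalent category the result does not depend on the preimages.

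Here we apply their idea to the sets of a classical model inside an intuitionistic universe.
Such a set is presented by a graph, and two presentations of one set are related only by a doubly negated bisimulation.
We complete each presentation so that this relation becomes an actual isomorphism, and a unique one.
After that, no presentations have to be collected.
This gives a positive answer to (Q2) for structural set theory and for two material theories.
We then give a negative answer to (Q1).
We do not decide (Q2) for $\IZFR$ itself.

\subsection{Prior Work}

Friedman interpreted $\ZF$ in $\IZF$ \cite{Fri73} and showed that the two theories have the same provably recursive functions \cite{Fri78}.
Both proofs use Collection.
Friedman and \v{S}\v{c}edrov \cite{FS85} showed that $\IZFR$ does not prove Collection and has fewer provably recursive functions than $\IZF$.
Structural versions of Replacement are studied by McLarty \cite{McL04} for classical logic and by Shulman \cite{Shu19a} for intuitionistic logic.

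Rijke and Spitters \cite{RS15} formulated Collection in homotopy type theory and expected it to be unprovable.
The closest result to our answer to (Q1) was announced by Swan \cite{Swan19}.
In cubical sets over a metatheory with Brouwer's continuity principle, he refutes Collection, Fullness, and weak forms of countable choice.
This answers (Q1) for the predicative theory.
Since Fullness follows from the existence of power sets, those models also refute propositional resizing.

\subsection{Overview and Contributions}

\begin{enumerate}
\item Section~\ref{sec:background} fixes the theories and the structural form of Replacement.
\item Section~\ref{sec:lifting} recalls the interpretation of sets as graphs and constructs the completion of a graph (Theorem~\ref{thm:completion}).
It ends with a criterion for interpreting $\ZF$.
\item Section~\ref{sec:examples} verifies the criterion for structural Replacement, for anti-foundation, and for the Bourbaki--Witt principle.
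Each of the resulting theories is equiconsistent with $\ZF$ (Theorem~\ref{thm:strength}).
\item Section~\ref{sec:collection} gives a model of univalent foundations with propositional resizing in which $V$ does not satisfy Collection (Theorem~\ref{thm:collection}).
\item Sections~\ref{sec:related} and~\ref{sec:conclusion} compare our methods with earlier ones and describe what remains open.
\end{enumerate}

\subsection{Foundations}

Sections~\ref{sec:lifting} and~\ref{sec:examples} take place in the intuitionistic theories named there and use no choice.
Section~\ref{sec:collection} takes place in $\mathsf{ZFC}$ with arbitrarily large inaccessible cardinals.

By \emph{univalent foundations} we mean Martin-L\"of type theory with $W$-types, pushouts, truncations, and a sequence of univalent universes \`a la Tarski closed under these.
Higher inductive types are required to compute only up to identification.
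Hence, it is enough that a universe is closed under them up to equivalence.
The results have not been formalized.

\section{On Replacement and Collection}
\label{sec:background}

We first list the material and structural theories that we use.
Then we locate the sets of univalent foundations among them.

\paragraph{Material set theory.}
The theory $\IZ$ has intuitionistic logic, Extensionality, Pairing, Union, Power Set, Infinity, and Separation for all formulas.
We consider the schemes
\begin{align*}
\forall x \in a\, \exists! y\, \varphi(x,y) &\to \exists b\, \forall x \in a\, \exists y \in b\, \varphi(x,y), \tag{$\Rep$}\\
\forall x \in a\, \exists y\, \varphi(x,y) &\to \exists b\, \forall x \in a\, \exists y \in b\, \varphi(x,y). \tag{Collection}
\end{align*}
Formulas may always contain parameters.
The theory $\IZFR$ is $\IZ + \Rep$ with $\in$-induction, and $\IZF$ is $\IZFR$ with Collection.
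By Separation, Collection is equivalent to the strong form in which it is stated in \cite{hottbook}.

\paragraph{Structural set theory.}
Let $\ST$ be the structural counterpart of $\IZ$ \cite{Shu19a}.
This is the intuitionistic theory of a constructively well-pointed topos with natural numbers, together with Separation for all formulas.
One reasons in $\ST$ with products, disjoint unions, subsets, and power sets as usual.
However, one never asks whether two sets, or elements of two different sets, are equal.

A \textbf{graph} is a set $G$ with a binary relation $\prec$, and a \textbf{pointed graph} also has a distinguished node.
A \textbf{family of pointed graphs} over a set $I$ consists of a graph $E$, a function $E \to I$ that takes equal values on related nodes, and a section of this function.
Its members are the fibers.

\begin{definition}
\textbf{Structural Replacement} ($\SR$) is the following scheme.
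Suppose that for every $i \in I$ there is a pointed graph $\cd g$ with $\varphi(i,\cd g)$, and that there is exactly one isomorphism between any two such graphs.
Then there is a family over $I$ whose fiber at each $i$ is isomorphic to such a graph.
\end{definition}

This is the replacement axiom of structural set theory \cite{Shu19a}, restricted to the one kind of structure that we need.
It can also be stated in $\IZ$.
The next two facts are standard, and we include their short proofs.

\begin{proposition}
\label{prop:coll-sr}
Over $\IZ$, Collection implies $\SR$. In particular, $\ZF$ proves $\SR$.
\end{proposition}
\begin{proof}
Let $b$ contain a witness for every $i$, and let $C_i$ be the set of witnesses for $i$ in $b$.
Let $E_i$ be the set of functions that choose a node in each member of $C_i$, compatibly with the unique isomorphisms.
Give $E_i$ the componentwise relation and point.
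Evaluation at any $\cd g \in C_i$ is an isomorphism $E_i \cong \cd g$.
So the disjoint union of the $E_i$ is the required family.
\end{proof}

\paragraph{Sets in univalent foundations.}
Fix a univalent universe $\UU$ and assume propositional resizing.
We read $\exists$ and $\vee$ as truncated.

\begin{proposition}
\label{prop:uf-sr}
The sets in $\UU$ satisfy $\ST + \SR$.
\end{proposition}
\begin{proof}
They form a topos \cite[Section~10.1]{hottbook}, and resizing gives Separation.
Assume the hypothesis of $\SR$.
For $i : I$, consider the type of pointed graphs that are merely isomorphic to a witness for $i$.
By univalence, its identity types are types of isomorphisms, so it is a proposition.
It is merely inhabited, and therefore inhabited.
The sum of the resulting graphs over $I$ is the required family.
\end{proof}

The \textbf{cumulative hierarchy} over $\UU$ is a set $V$ in the next universe with an extensional and well-founded relation $\in$ \cite[Section~10.5]{hottbook}.
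It can be constructed from a $W$-type \cite{Gyl18}.
We use two further properties.
\begin{enumerate}
\item[(V1)] For $A : \UU$ and $f : A \to V$, there is an element $\mkset(A,f)$ whose members are the values of $f$.
\item[(V2)] For $x : V$, the type of members of $x$ is equivalent to a type in $\UU$.
\end{enumerate}
Resizing gives Separation and Power Set in $V$, and unique choice with (V1) and (V2) gives $\Rep$.
Thus, $V$ is a model of $\IZFR$.

\section{On the Lifting of Replacement}
\label{sec:lifting}

We now set up an interpretation of classical set theory and isolate what is needed to lift Replacement to it.
Section~\ref{sec:graphs} treats all other axioms, following known lines (see Section~\ref{sec:related}).
Section~\ref{sec:completion} contains the new construction, and Section~\ref{sec:criterion} gives the criterion that we use in the examples.
Everything before Lemma~\ref{lem:material} can be read both in $\IZ$ and in $\ST$.

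\subsection{The Graph Interpretation}
\label{sec:graphs}

Fix a proposition $p$, and write $j\varphi$ for $(\varphi \to p) \to p$.
For $p = \bot$, this is double negation.
A statement is \textbf{stable} if $j\varphi \to \varphi$, and a subset is stable if membership in it is.
The statements $p$ and $j\varphi$ are stable.
So are conjunctions and universal quantifications of stable statements, and implications with a stable conclusion.
When the goal is stable, a hypothesis $j\varphi$ may be used as if it were $\varphi$.
We do this without comment.

For a node $x$ of a graph $G$, put $\dn x := \{y \in G \mid y \prec x\}$.
A subset $A \subseteq G$ is \textbf{inductive} if $\dn x \subseteq A$ implies $x \in A$.
It is \textbf{transitive} if $x \in A$ implies $\dn x \subseteq A$.

\begin{definition}
A graph $G$ is \textbf{well-founded} if every inductive subset equals $G$.
It is \textbf{$j$-founded} if every stable inductive subset equals $G$.
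A \textbf{code} is a pointed $j$-founded graph $\cd a = (G,a)$.
Its \textbf{children} are the codes $(G,x)$ with $x \prec a$.
\end{definition}

A relation $R \subseteq G \times H$ is a \textbf{bisimulation} if $x \mathrel R y$ implies
\begin{equation}
\label{eq:bisim}
\forall x' \prec x\;\, j\, \exists y' \prec y\; (x' \mathrel R y')
\qquad\text{and}\qquad
\forall y' \prec y\;\, j\, \exists x' \prec x\; (x' \mathrel R y').
\end{equation}
Isomorphisms and inclusions of transitive subsets are examples.
We write $(G,a) \approx (H,b)$ if some bisimulation relates $a$ to $b$.
We say that $\cd z$ is a \textbf{member} of $(G,a)$, and write $\cd z \mem (G,a)$, if $j\, \exists x \prec a\; (\cd z \approx (G,x))$.

\begin{lemma}
\label{lem:basic}
\begin{enumerate}
\item The relation $\approx$ is a stable equivalence relation, and $\mem$ is invariant under it.
\item Two codes are related by $\approx$ if and only if they have the same members.
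\item Let $\theta$ be a stable property of codes that is invariant under $\approx$.
If $\theta$ holds for a code whenever it holds for all its members, then it holds for all codes.
\end{enumerate}
\end{lemma}
\begin{proof}
Bisimulations are closed under identities, converses, and composites, so $\approx$ is an equivalence relation.
Condition~\eqref{eq:bisim} is monotone in $R$.
Hence, the union of all bisimulations between $G$ and $H$ relates $x$ to $y$ exactly if it satisfies~\eqref{eq:bisim} at $(x,y)$.
That is, $\cd a \approx \cd b$ holds exactly if every child of either code is a member of the other.
This statement is stable, and it gives (1) and (2).
For (3), the set $\{x \in G \mid \theta(G,x)\}$ is stable.
It is inductive, because $\theta$ passes from the children of a code to its members.
\end{proof}

We translate each formula $\varphi$ of material set theory into a statement $\varphi^*$ about codes.
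The symbols $=$, $\in$, and $\bot$ become $\approx$, $\mem$, and $p$.
The translation commutes with $\wedge$, $\to$, and $\forall$, and it puts $j$ in front of $\vee$ and $\exists$.
Every $\varphi^*$ is stable and invariant under $\approx$.
Since $(\neg\neg\varphi)^*$ is $j\varphi^*$, the translation is sound for classical logic with equality.

To construct codes, let $G^+$ be the disjoint union of $G$ and $\Pow(G)$.
Nodes of $G$ keep their predecessors, and the predecessors of $X \in \Pow(G)$ are its elements.
If $G$ is $j$-founded, then so is $G^+$.
So every $X \subseteq G$ gives a code $[X] := (G^+,X)$, and
\[
\cd z \mem [X] \quad\leftrightarrow\quad j\, \exists x \in X\; (\cd z \approx (G,x)).
\]
We say that $G$ \textbf{contains} $\cd z$ if $\cd z \mem [G]$.
A disjoint union of $j$-founded graphs is $j$-founded, and it contains whatever its summands contain.

\begin{proposition}
\label{prop:zermelo}
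The translations of all axioms of $\ZF$ other than Replacement hold.
\end{proposition}
\begin{proof}
Extensionality and $\in$-induction are parts (2) and (3) of Lemma~\ref{lem:basic}.
Let $\cd a = (G,a)$ and $\cd b = (H,b)$.
Separation is witnessed by $[\{x \prec a \mid \varphi^*(G,x)\}]$.
So for Pairing, Union, and Power Set it suffices to give a graph that contains the required codes.
The graph $G + H$ contains $\cd a$ and $\cd b$, and $G$ contains all members of members of $\cd a$.
If $(\cd z \subseteq \cd a)^*$, then $\cd z \approx [\{x \prec a \mid (G,x) \mem \cd z\}]$, so $G^+$ contains $\cd z$.

For Infinity, consider the graph $(\NN,<)$ and put $\cd n := (\NN,n)$.
In the translation, $\cd 0$ is empty, and the code of $n+1$ is the successor of $\cd n$.
Hence, $[\NN]$ is inductive in the sense of the axiom of Infinity.
By induction on $n$, it is the least such code.
\end{proof}

\subsection{The Completion of a Code}
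\label{sec:completion}

The relation $\cd a \approx \cd b$ plays the role of a weak equivalence: it gives no function from one graph to the other.
We complete each code so that it does.

\begin{theorem}
\label{thm:completion}
Every code $\cd a$ determines a code $N(\cd a)$ such that
\begin{enumerate}
\item $N(\cd a) \approx \cd a$;
\item if $\cd a \approx \cd b$, there is exactly one isomorphism of pointed graphs $N(\cd a) \cong N(\cd b)$.
\end{enumerate}
\end{theorem}

The existence in (2) is not under $j$, and this is what we need later.
We first define $N(\cd a)$, in analogy with the construction of the Rezk completion from presheaves.
The two claims are then Lemmas~\ref{lem:unit} and~\ref{lem:unique}.

\paragraph{The construction.}
Let $\cd a = (G,a)$.
The \textbf{closure} of $X \subseteq G$ is
\[
\overline X := \{x \in G \mid (G,x) \mem [X]\},
\]
and $X$ is \textbf{closed} if $\overline X = X$.
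The codes $[\overline X]$ and $[X]$ have the same members, so closures are closed.
Intersections of closed sets are closed as well.
Let $T(\cd a)$ be the least closed transitive subset of $G$ that includes $\dn a$.

\begin{definition}
The nodes of $N(\cd a)$ are the closed subsets of $G$ that are included in $T(\cd a)$.
We put $X \prec Y$ if $[X] \mem [Y]$.
The distinguished node is $\overline{\dn a}$.
\end{definition}

A closed set $X$ can be read off from the members of $[X]$.
Hence, for nodes $X$ and $Y$ we have the following analogue of univalence:
\begin{equation}
\label{eq:univalent}
[X] \approx [Y] \quad\to\quad X = Y.
\end{equation}
Moreover, if $y \in T(\cd a)$ or $y = a$, then $\overline{\dn y}$ is a node, and Lemma~\ref{lem:basic}(2) gives
\begin{equation}
\label{eq:yoneda}
[\overline{\dn y}] \approx (G,y).
\end{equation}

\begin{lemma}
\label{lem:unit}
The underlying graph $N$ of $N(\cd a)$ is $j$-founded, and $(N,X) \approx [X]$ for every node $X$.
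In particular, $N(\cd a) \approx \cd a$.
\end{lemma}
\begin{proof}
Let $A \subseteq N$ be stable and inductive.
Let $\theta(\cd z)$ say that every node $X$ with $[X] \approx \cd z$ lies in $A$.
This property is stable and invariant.
Suppose that it holds for the members of $\cd z$, and let $[X] \approx \cd z$.
Each $X' \prec X$ satisfies $[X'] \mem \cd z$, so $X' \in A$.
Therefore $X \in A$.
By Lemma~\ref{lem:basic}(3), $\theta$ holds for all codes, and so $A = N$.

Next, relate $X \in N$ to $w \in G^+$ if $[X] \approx (G^+,w)$.
We check that this is a bisimulation.
Let $X$ and $w$ be related.
If $X' \prec X$, then $[X'] \mem (G^+,w)$, which is the first half of~\eqref{eq:bisim}.
If $w' \prec w$, then $(G^+,w') \mem [X]$.
As the goal is stable, we may take $y \in X$ with $(G^+,w') \approx (G,y)$.
By~\eqref{eq:yoneda}, the node $\overline{\dn y}$ precedes $X$ and is related to $w'$.
This proves $(N,X) \approx [X]$.
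The last claim follows from~\eqref{eq:yoneda} for $y = a$.
\end{proof}

\paragraph{The uniqueness.}
It remains to compare the completions of two presentations of the same set.

\begin{lemma}
\label{lem:unique}
If $\cd a \approx \cd b$, there is exactly one isomorphism $N(\cd a) \cong N(\cd b)$.
\end{lemma}
\begin{proof}
Let $\cd b = (H,b)$, and consider
\[
C := \{x \in G \mid (G,x) \mem [T(\cd b)]\}.
\]
This set is closed.
It is transitive by~\eqref{eq:bisim} and the transitivity of $T(\cd b)$.
It includes $\dn a$ because $\cd a \approx \cd b$.
Hence, $T(\cd a) \subseteq C$.

For a node $X$ of $N(\cd a)$, define
\[
f(X) := \{y \in T(\cd b) \mid (H,y) \mem [X]\}.
\]
This is an intersection of two closed sets, so it is a node of $N(\cd b)$.
Every member of $[f(X)]$ is a member of $[X]$ by definition.
The converse holds because $X \subseteq C$.
Thus, $[f(X)] \approx [X]$.

By symmetry, there is a function $g$ in the other direction with $[g(Y)] \approx [Y]$.
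By~\eqref{eq:univalent}, $f$ and $g$ are mutually inverse.
They preserve $\prec$ because $\mem$ is invariant.
They preserve the distinguished nodes by~\eqref{eq:univalent}, since
$[f(\overline{\dn a})] \approx \cd a \approx \cd b \approx [\overline{\dn b}]$.

Finally, any isomorphism $h$ is a bisimulation.
So Lemma~\ref{lem:unit} gives $[h(X)] \approx [X] \approx [f(X)]$, and~\eqref{eq:univalent} gives $h(X) = f(X)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:completion}.

\subsection{A Criterion for Replacement}
\label{sec:criterion}

We call a formula $\psi(i,\cd b)$ a \textbf{description} over a set $I$ if for each $i \in I$ there is a code $\cd b$ with $\psi(i,\cd b)$, and any two such codes are related by $\approx$.
It is \textbf{bounded} if a single $j$-founded graph contains every code that satisfies $\psi(i,-)$ for some $i \in I$.

\begin{proposition}
\label{prop:criterion}
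If every description is bounded, then the translation of every theorem of $\ZF$ holds.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:zermelo}, only Replacement is left.
Let $\cd a = (G,a)$ satisfy $(\forall x \in \cd a\, \exists! y\, \varphi)^*$.
Separation gives the set
\[
I := \{x \prec a \mid \text{there is a code $\cd b$ with } \varphi^*((G,x),\cd b)\}.
\]
Since $\approx$ is stable, any two witnesses for the same $x$ are related by it.
So $\varphi^*((G,x),\cd b)$ is a description over $I$.
Let $E$ be a bound for it.

We claim that $(\forall x \in \cd a\, \exists y \in [E]\, \varphi)^*$.
Let $\cd z \mem \cd a$.
The goal is stable, so we may take $x \prec a$ with $\cd z \approx (G,x)$ and a code $\cd b$ with $\varphi^*(\cd z,\cd b)$.
Then $x \in I$, and hence $\cd b \mem [E]$.
\end{proof}

For $p = \bot$, this gives a relative consistency proof.
If the criterion is available for every $p$, then Friedman's trick \cite{Fri78} gives more.

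\begin{corollary}
\label{cor:pi2}
Suppose that an extension of $\IZ$ or $\ST$ proves, for arbitrary $p$, that every description is bounded.
Then it proves every $\Pi^0_2$ theorem of $\ZF$.
\end{corollary}
\begin{proof}
Let $\ZF$ prove $\forall m\, \exists n\; f(m,n) = 0$, with $f$ primitive recursive.
Fix $m$, and let $p$ be the statement $\exists n\; f(m,n) = 0$.
By induction on the definition of $f$ and on its arguments, $f(m,n) = k$ implies $(f(\cd m,\cd n) = \cd k)^*$.
The translated theorem gives $j\, \exists n\; (f(\cd m,\cd n) = \cd 0)^*$.
Our goal $p$ is stable, so we may take such an $n$.
For $k := f(m,n)$, we get $\cd k \approx \cd 0$.
If $k = 0$, then $p$ holds.
If $k > 0$, then~\eqref{eq:bisim} gives $j\bot$, which also implies $p$.
\end{proof}

In a material theory, it suffices to attach to each graph a set that depends only on its isomorphism type.

\begin{lemma}
\label{lem:material}
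Work in $\IZ + \Rep$.
Let $M$ be a definable operation from $j$-founded graphs to $j$-founded graphs such that
\begin{enumerate}
\item $M(G) = M(H)$ whenever $G \cong H$;
\item $M(G)$ contains $(G,x)$ for every $x \in G$.
\end{enumerate}
Then every description is bounded.
\end{lemma}
\begin{proof}
Let $\psi$ be a description over $I$, and let $i \in I$.
Take $\cd b$ with $\psi(i,\cd b)$, and let $M_i$ be the value of $M$ at the underlying graph of $N(\cd b)$.
By Theorem~\ref{thm:completion}(2) and condition (1), the set $M_i$ does not depend on $\cd b$.
So $i \mapsto M_i$ is a function by $\Rep$.
By Theorem~\ref{thm:completion}(1) and condition (2), $M_i$ contains $\cd b$.
Hence, the disjoint union of the $M_i$ is a bound.
\end{proof}

\section{Examples}
\label{sec:examples}

We now verify the criterion in three settings.
The axioms $\AFA$ and $\BW$ are recalled in the subsections that use them.

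\begin{theorem}
\label{thm:strength}
Each of the following intuitionistic theories is equiconsistent with $\ZF$:
\begin{enumerate}
\item $\ST + \SR$, and likewise $\IZ + \SR$;
\item $\IZ + \Rep + \AFA$;
\item $\IZFR + \BW$.
\end{enumerate}
The theories in (1) and (2) have the same $\Pi^0_2$ theorems as $\ZF$.
\end{theorem}

One direction is known.
The theories in (1) and (3) hold for the sets of $\ZF$, by Proposition~\ref{prop:coll-sr} and the classical Bourbaki--Witt theorem.
The theory in (2) has an interpretation in $\ZF$ that preserves arithmetic \cite{FH83,Acz88}.
The other direction follows from Proposition~\ref{prop:criterion}, Corollary~\ref{cor:pi2}, and the three propositions below.

\subsection{Structural Replacement}

\begin{proposition}
\label{prop:structural}
In $\ST + \SR$ and in $\IZ + \SR$, every description is bounded, for arbitrary $p$.
\end{proposition}
\begin{proof}
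Let $\psi$ be a description over $I$.
Let $\varphi(i,\cd g)$ say that $\cd g \cong N(\cd b)$ for some $\cd b$ with $\psi(i,\cd b)$.
By Theorem~\ref{thm:completion}(2), this formula satisfies the hypothesis of $\SR$.
So we obtain a family $E \to I$.
The graph $E$ is the disjoint union of its fibers, and therefore it is $j$-founded.
It is a bound by Theorem~\ref{thm:completion}(1).
\end{proof}

\begin{remark}
Since $\IZFR$ has fewer provably recursive functions than $\ZF$ \cite{FS85}, it follows that $\IZFR$ does not prove $\SR$.
So the structural and the material form of (Q2) are different questions.
\end{remark}

\subsection{Anti-Foundation}

A \textbf{decoration} of a graph $G$ is a function $d$ on $G$ such that $d(x) = \{d(y) \mid y \prec x\}$ for all $x$.
The \textbf{anti-foundation axiom} $\AFA$ says that every graph has exactly one decoration \cite{Acz88}.

\begin{proposition}
In $\IZ + \Rep + \AFA$, every description is bounded, for arbitrary $p$.
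\end{proposition}
\begin{proof}
We use Lemma~\ref{lem:material}.
Let $G$ be $j$-founded, with decoration $d$.
Let $M(G)$ be the range of $d$, with the relation $\in$.
The preimage under $d$ of a stable inductive subset is stable and inductive, so $M(G)$ is $j$-founded.
Condition (1) holds because decorations are unique.
Condition (2) holds because $d$ is a bisimulation.
\end{proof}

\subsection{The Bourbaki--Witt Principle}

In this subsection, we work in $\IZFR$ and take $p = \bot$.
Every well-founded graph has a unique decoration, by the usual recursion theorem.
This needs only $\Rep$, since the partial solutions that it glues together are unique.
A $j$-founded graph need not be well-founded, so we look for a large well-founded subgraph.

A \textbf{chain} in a poset is a subset in which $x \leq y \vee y \leq x$ holds for all $x$ and $y$.
The \textbf{Bourbaki--Witt principle} $\BW$ concerns a poset $L$ in which every chain has a supremum.
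It says that every $f : L \to L$ with $x \leq f(x)$ for all $x$ has a fixed point.
It is a theorem of $\ZF$, but it fails in some topoi \cite{BL13}.

Let $G$ be $j$-founded.
We call $D \subseteq G$ an \textbf{approximation} if $\prec$ is well-founded on $D$, and if $y \prec x \in D$ implies $\neg\neg(y \in D)$.

\begin{lemma}
\label{lem:dense}
Assume $\BW$.
Then there is an approximation $D$ with $\neg\neg(x \in D)$ for all $x \in G$.
\end{lemma}
\begin{proof}
Order the approximations by putting $D \sqsubseteq D'$ if $D$ is a transitive subset of the graph $D'$.
Let $D$ be the union of a chain.
Any two members of the chain are comparable, so each of them is a transitive subset of $D$.
Hence, an inductive subset of $D$ includes each of them, and $D$ is well-founded.
It follows that $D$ is an approximation and the supremum of the chain.

For an approximation $D$, put
\[
B_D := \{x \in G \mid x \notin D \text{ and } \forall y \prec x\; \neg\neg(y \in D)\}.
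\]
Every predecessor $y$ of an element of $D \cup B_D$ satisfies $\neg\neg(y \in D)$, so it does not lie in $B_D$.
Therefore, $D$ is a transitive subset of $D \cup B_D$.
An inductive subset of $D \cup B_D$ thus includes $D$, and then also $B_D$.
So $D \cup B_D$ is an approximation above $D$.

By $\BW$, there is an approximation with $D \cup B_D = D$.
Then $B_D$ is empty.
This says that the stable set $\{x \in G \mid \neg\neg(x \in D)\}$ is inductive, and so it equals $G$.
\end{proof}

The approximation in Lemma~\ref{lem:dense} merely exists.
To obtain a set that does not depend on it, we use all approximations at once.

\begin{proposition}
\label{prop:bw}
In $\IZFR + \BW$, every description is bounded, for $p = \bot$.
\end{proposition}
\begin{proof}
For an approximation $D$ of $G$, let $d_D$ be its decoration.
Let $M(G)$ be the union of the ranges of all $d_D$, with the relation $\in$.
This is a set by $\Rep$, and it is well-founded by $\in$-induction.
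An isomorphism of graphs matches the approximations and the ranges of their decorations.
This gives condition (1) of Lemma~\ref{lem:material}.

The relation $\{(x,d_D(x)) \mid x \in D\}$ is a bisimulation between $G$ and $M(G)$.
Indeed, if $y \prec x \in D$, then $\neg\neg(y \in D)$, which gives the first half of~\eqref{eq:bisim}.
The second half holds by the definition of a decoration.
So $M(G)$ contains $(G,x)$ for every $x \in D$.
Containment is stable, and hence Lemma~\ref{lem:dense} gives condition (2).
\end{proof}

This completes the proof of Theorem~\ref{thm:strength}.

\section{On the Failure of Collection}
\label{sec:collection}

We now turn to (Q1).
The same model shows that the structural theory $\ST + \SR$ and the theory $\IZFR + \BW$ reach their strength without proving Collection.

\begin{theorem}
\label{thm:collection}
There is a model of univalent foundations with propositional resizing in which the cumulative hierarchy over the first universe does not satisfy Collection.
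The failing instance has a bounded formula, and its index set is a subset of $\{\emptyset\}$.
\end{theorem}

The proof has two steps.
We first construct a universe whose bound on size depends on the stage.
Then we give a formula that has witnesses at many stages, of sizes that no single set can accommodate.

\subsection{A Universe of Narrow Types}

Fix an inaccessible cardinal $\kappa$.
Let $\mathcal X$ be the $\infty$-topos of presheaves of spaces on the ordered set $\kappa + 1$.
An object $A$ has a restriction map $A(\beta) \to A(\alpha)$ for $\alpha \leq \beta \leq \kappa$.
We call these ordinals \textbf{stages}.

By Shulman \cite{Shu19b}, $\mathcal X$ is presented by a model of Martin-L\"of type theory with propositional resizing.
For every sufficiently large inaccessible $\lambda$, this model has a univalent universe that classifies the maps with $\lambda$-small fibers.
Fibers are homotopy fibers, and smallness is understood up to equivalence.
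The model has $W$-types, pushouts, and truncations \cite{LS20}, and these preserve $\lambda$-smallness.
Choose such cardinals $\kappa < \lambda_0 < \lambda_1 < \cdots$, with universes $U_0, U_1, \ldots$.

\begin{definition}
A map $A \to \Gamma$ with $\lambda_0$-small fibers is \textbf{narrow} if the fibers of $A(\alpha) \to \Gamma(\alpha)$ are $\kappa$-small for all $\alpha < \kappa$.
\end{definition}

Narrow maps are stable under pullback, and a map is narrow if its pullbacks to representables are.
Hence, they are classified by a subobject $\UU$ of $U_0$.
In the type theory, $\UU$ is the subtype of $U_0$ given by a family of propositions, so it is univalent.
It inherits a type former from $U_0$ as soon as that type former preserves narrowness.
Since narrowness is a proposition, there are no choices to make coherent.

\begin{lemma}
\label{lem:narrow}
The universes $\UU, U_1, U_2, \ldots$ form a model of univalent foundations.
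Up to equivalence, $\UU$ contains every proposition and the type $\Omega$ of propositions.
\end{lemma}
\begin{proof}
The finite types and $\NN$ are constant presheaves, so they are narrow.
Dependent sums, identity types, pushouts, and truncations are computed stage by stage.
They preserve $\kappa$-small spaces.

For dependent products, let $B \to A$ and $A \to \Gamma$ be narrow, and let $\gamma \in \Gamma(\alpha)$ with $\alpha < \kappa$.
The fiber of the product over $\gamma$ is the space of sections of $\gamma^* B \to \gamma^* A$.
These are presheaves with $\kappa$-small values on $\alpha + 1$, which has fewer than $\kappa$ elements.
Since $\kappa$ is inaccessible, the space of sections is $\kappa$-small.

Likewise, the pullback of the $W$-type along $\gamma$ is the initial algebra of the polynomial functor of $\gamma^* B \to \gamma^* A$.
It is obtained by iterating this functor $\mu$ times, where $\mu < \kappa$ is an uncountable regular cardinal above $\alpha$ and the size of $\gamma^* B$.
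So its values are $\kappa$-small.

The fibers of a proposition are empty or contractible.
Finally, $\Omega(\alpha)$ is the set of downward closed subsets of $\alpha + 1$.
It has fewer than $\kappa$ elements if $\alpha < \kappa$, and $\kappa$ elements if $\alpha = \kappa$.
So $\Omega$ is narrow.
\end{proof}

\subsection{The Cumulative Hierarchy}

Let $V$ be the cumulative hierarchy over $\UU$.
It is a presheaf of sets, and formulas about it are interpreted by Kripke forcing.
Thus, an existential statement forced at $\alpha$ has a witness in $V(\alpha)$, while $\to$ and $\forall$ refer to all stages up to $\alpha$.
For $x \in V(\beta)$ and $\alpha \leq \beta$, put
\[
x_\alpha := \{y \in V(\alpha) \mid \alpha \Vdash y \in x\}.
\]
By (V2), the family of members is narrow.
In particular,
\begin{equation}
\label{eq:small}
|x_0| < \kappa \qquad\text{for every } x \in V(\kappa).
\end{equation}

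Let $P$ be the power set of $\{\emptyset\}$ in $V$.
Its members correspond to propositions, so $P_\alpha \cong \Omega(\alpha)$, naturally in $\alpha$.
Let $\chi(f)$ be the bounded formula, with parameter $P$, that says:
\[
f \text{ is a function onto } P, \quad\text{and}\quad \forall x,y \in \dom f\; (x = y \vee x \neq y).
\]

\begin{lemma}
\label{lem:exists}
Every $\alpha < \kappa$ forces $\exists f\, \chi(f)$.
\end{lemma}
\begin{proof}
For $\gamma < \kappa$, the constant presheaf $\Delta\gamma$ is narrow.
Using (V1) and external recursion, define global elements
\[
\check\gamma := \mkset(\Delta\gamma,\ \delta \mapsto \check\delta).
\]
If $\delta < \gamma$, then $\check\delta \in \check\gamma$ is forced, and so is $\check\delta \neq \check\gamma$, because $\in$ is well-founded.
Hence, equality between the members of each $\check\gamma$ is decidable.

Choose $\gamma < \kappa$ and an enumeration $(t_\delta)_{\delta < \gamma}$ of $P_\alpha$.
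Then
\[
f := \mkset(\Delta\gamma,\ \delta \mapsto \langle \check\delta, t_\delta \rangle) \in V(\alpha)
\]
is forced to be a function from $\check\gamma$ to $P$.
It is forced to be onto, because the restriction $\Omega(\alpha) \to \Omega(\alpha')$ is surjective for all $\alpha' \leq \alpha$.
\end{proof}

\begin{lemma}
\label{lem:large}
If $\alpha \Vdash \chi(f)$, then $|(\dom f)_0| \geq |\alpha|$.
\end{lemma}
\begin{proof}
The function $f$ maps $(\dom f)_\alpha$ onto $P_\alpha$, which has at least $|\alpha|$ elements.
Let $x$ and $y$ be distinct elements of $(\dom f)_\alpha$.
Since $\alpha$ does not force $x = y$, it forces $x \neq y$.
So the restrictions of $x$ and $y$ to stage $0$ are distinct.
Hence, $(\dom f)_\alpha \to (\dom f)_0$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collection}]
We use the model of Lemma~\ref{lem:narrow}.
By Separation, $V$ has the global element
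\[
a := \{z \in \{\emptyset\} \mid \exists f\, \chi(f)\}.
\]
The statement $\forall z \in a\, \exists f\, \chi(f)$ holds by definition.
Suppose that Collection holds for it.
Then there is $b \in V(\kappa)$ with
\[
\kappa \Vdash \forall z \in a\, \exists f \in b\; \chi(f).
\]
The set $c := \bigcup\bigcup\bigcup b$ includes the domain of every function in $b$.
Let $\alpha < \kappa$.
By Lemma~\ref{lem:exists}, $\alpha \Vdash \emptyset \in a$.
So some $f \in b_\alpha$ satisfies $\alpha \Vdash \chi(f)$, and Lemma~\ref{lem:large} gives $|c_0| \geq |\alpha|$.
As $\kappa$ is a limit cardinal, we get $|c_0| \geq \kappa$.
This contradicts~\eqref{eq:small}.
\end{proof}

With excluded middle, $V$ is a model of $\ZF$ and therefore satisfies Collection.
So Collection for $V$ is independent of univalent foundations with resizing.

The structural form of Collection says that if every $i \in I$ has a witnessing structure, then some set-indexed family of structures has a witness for every $i$ among its members.

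\begin{corollary}
The theory $\IZFR + \BW$ does not prove Collection, and $\ST + \SR$ does not prove its structural form.
\end{corollary}
\begin{proof}
For the first claim, we show that $V$ satisfies $\BW$.
This is the argument of \cite{BL13} for cocomplete topoi.
Let $L$ and $f$ satisfy the hypotheses of $\BW$ at stage $\beta$.
By external recursion on ordinals, define $\ell_\gamma \in L_\beta$ as the supremum of the internal chain $\{f(\ell_\delta) \mid \delta < \gamma\}$.
Since $L_\beta$ is a set, there are $\delta < \gamma$ with $\ell_\delta = \ell_\gamma$.
Then $\ell_\delta \leq f(\ell_\delta) \leq \ell_\gamma = \ell_\delta$.

For the second claim, the sets in $\UU$ satisfy $\ST + \SR$ by Proposition~\ref{prop:uf-sr}.
Let $I$ be the proposition that some set with decidable equality maps onto $\Omega$.
It holds at every $\alpha < \kappa$ by Lemma~\ref{lem:exists}.
Suppose that a family in $\UU$, given at stage $\kappa$, has such a set among its members whenever $I$ holds.
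By the proof of Lemma~\ref{lem:large}, its total set has at least $|\alpha|$ elements at stage $0$, for every $\alpha < \kappa$.
So the total set is not narrow, which is a contradiction.
\end{proof}

\section{Related Work}
\label{sec:related}

We indicate which parts of our arguments come from the literature and where we depart from it.

In \cite{WW26}, a structure is built from merely existing preimages, and univalence makes the result independent of them.
Propositions~\ref{prop:uf-sr} and~\ref{prop:structural} and Lemma~\ref{lem:material} follow this pattern.
There, uniqueness comes from a universal property.
Here, it has to be produced first, and Theorem~\ref{thm:completion} does so by a construction modeled on the Yoneda embedding in \cite{AKS15}.

The representation of material sets by graphs goes back to categorical set theory \cite{Osi74}, and the use of bisimulation is that of Aczel \cite{Acz88}.
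Miquel \cite{Miq01} combines pointed graphs with a negative translation to interpret Zermelo set theory.
Section~\ref{sec:graphs} is a version of these constructions.
The interpretations of Friedman \cite{Fri73,Fri78} use Collection to gather witnesses that are unique only up to the interpreted equality.
Theorem~\ref{thm:completion} removes that use.

Bauer and Lumsdaine \cite{BL13} show that $\BW$ holds in cocomplete topoi and fails in the effective topos.
We know of no earlier result that connects it with the consistency strength of Replacement.

Instances of Collection over a subset of $\{\emptyset\}$ already occur in the work of Friedman and \v{S}\v{c}edrov \cite{FS85}.
Their separation of Replacement from Collection rests on the existence property for first-order set theory.
It does not address the principles that type theory adds.
Models of univalence in diagrams over well-founded orders are due to Shulman \cite{Shu15}, and the use of different universes in the two halves of a glued model is familiar from proofs of canonicity.
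Our model uses this freedom to keep resizing while Collection fails.
Unlike the models of Swan \cite{Swan19}, it has a classical metatheory and, as a presheaf model, it satisfies countable choice.

\section{Conclusion}
\label{sec:conclusion}

\paragraph{Conclusion.}
Replacement for structures that are unique up to unique isomorphism gives intuitionistic set theory the consistency strength and the $\Pi^0_2$ theorems of $\ZF$ (Theorem~\ref{thm:strength}).
The reason is that doubly negated bisimilarity becomes isomorphism after completion (Theorem~\ref{thm:completion}).
Univalence validates this form of Replacement, but it does not imply Collection, even together with resizing (Theorem~\ref{thm:collection}).
In particular, the cumulative hierarchy is not provably a model of $\IZF$, nor of $\mathsf{CZF}$.

\paragraph{Future Directions.}
The conjecture of Friedman and \v{S}\v{c}edrov for $\IZFR$ without further axioms remains open.
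Our proof uses $\BW$ only in Lemma~\ref{lem:dense}.
By Lemma~\ref{lem:material}, the conjecture would be refuted by any definition in $\IZFR$ of an isomorphism-invariant bound for $\neg\neg$-founded graphs.
Conversely, a proof of the conjecture has to use a method that breaks down once $\BW$ is added.
A second question is to axiomatize the first-order statements that univalent foundations with resizing proves about $V$.

\end{document}
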